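\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Young subgroups are Hurwitz stabilizers]{A short proof that Young subgroups of braid groups are Hurwitz stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nordskova and Van den Bergh determined the Hurwitz orbit and stabilizer of a tuple of generators of a free group, repetitions being allowed. We give a short proof of their theorem. It rests on a letter count which shows that a suitable Birman-Ko-Lee generator lowers the total length of the images of the free generators under a braid. The same count bounds the number of steps in their algorithm.
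\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Write $B_n$ for the braid group on $n$ strands and $\sigma_1,\ldots,\sigma_{n-1}$ for its Artin generators. The generators of Birman, Ko and Lee \cite{BKL} are the braids
\[
a_{ij}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}\qquad(1\le i<j\le n).
\]
To a partition $Q$ of $\{1,\ldots,n\}$, Nordskova and Van den Bergh \cite{NV} attach the \emph{Young subgroup} $B_Q$, generated by the $a_{ij}$ with $i$ and $j$ in the same part. They characterize it by means of the Hurwitz action, which we recall in \S\ref{sec:hurwitz}. Take a tuple $u=(u_1,\ldots,u_n)$ of elements of a basis of a free group, with $u_i=u_j$ exactly when $i$ and $j$ lie in the same part of $Q$. In this note we reprove the two halves of their main theorem.

\begin{theorem}[Theorem \ref{th:main}\eqref{it:stab}]\label{th:introstab}
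A braid fixes $u$ if and only if it lies in $B_Q$.
\end{theorem}

\begin{theorem}[Theorem \ref{th:main}\eqref{it:orbit}]\label{th:introorbit}
A tuple lies in the orbit of $u$ if and only if its product is $u_1\cdots u_n$ and its entries are conjugate, in some order, to $u_1,\ldots,u_n$.
\end{theorem}

Theorem \ref{th:introorbit} follows from a cancellation argument of Artin, so the work lies in Theorem \ref{th:introstab}. The only earlier proof we know is the original one, and we keep its inductive strategy. A nontrivial braid fixing $u$ is made to act on the free group on $n$ distinct symbols $v_1,\ldots,v_n$. One looks for two adjacent letters which cancel under the substitution $v_k\mapsto u_k$, and multiplies the braid by the corresponding $a_{ij}^{\pm1}$.

The difficulty is to show that this process ends. To this end \cite[\S\S4--6]{NV} attaches arc diagrams to reduction sequences, lists normal forms for consecutive entries of a tuple, deduces that the diagrams are compatible with the braid action, and follows the nesting of arcs through a half twist. We replace all of this by one inequality for ordinary word length. Let $l(b)$ be the sum of the lengths of the reduced words $b(v_1),\ldots,b(v_n)$.

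\begin{proposition}[Proposition \ref{prop:shorten}]
Let $i<j$ and $\epsilon=\pm1$. If one of the reduced words $b(v_k)$ contains $v_i^{-\epsilon}v_j^{\epsilon}$ or its inverse, then $l(a_{ij}^{\epsilon}b)\le l(b)-2$.
\end{proposition}

The reason is that $a_{ij}^\epsilon$ acts on a word by inserting pairs of letters. Since disjoint chords of a disk cannot have alternating end points, every insertion causes a cancellation. At the given subword it causes two.

The only results on braids that we quote are the classical facts (A1) and (A2) in \S\ref{sec:hurwitz}. Neither of them involves repeated entries or Young subgroups.

\begin{remark}
The tools have a long history. Counting insertions and cancellations gap by gap is the method of Whitehead \cite{Wh}; see \cite[\S I.4]{LS}. The planarity of the words $b(v_k)$, and its use for shortening words by braids, occur in Larue's thesis \cite{Larue} and, combined with Whitehead's graphs, in the appendix of Bacardit and Dicks \cite{BD}. Wiest's relaxation of curve diagrams \cite{Wiest} is in the same spirit. O'Brien \cite{OB} describes the action of powers of the $a_{ij}$ by insertions, in a different problem. What we add is Proposition \ref{prop:shorten} and the resulting proof of Theorem \ref{th:introstab}.
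\end{remark}

\subsection{Motivation}
The theorem arose from the study of mutations of exceptional collections \cite[\S1.2]{NV}. Hurwitz stabilizers are in general much less understood than Hurwitz orbits (see \cite{Boyd}), so it seems useful to have a proof which can be checked by hand.

\section{Preliminaries and statement of the main result}
\subsection{The Artin and Hurwitz actions}\label{sec:hurwitz}
In a free group with a given basis, a \emph{letter} is a basis element or its inverse, and $l(w)$ is the length of the reduced word representing $w$.

Let $F$ be the free group on $v_1,\ldots,v_n$. Artin's left action of $B_n$ on $F$ is given by
\[
\sigma_i(v_i)=v_iv_{i+1}v_i^{-1},\qquad \sigma_i(v_{i+1})=v_i,\qquad \sigma_i(v_k)=v_k\quad(k\ne i,i+1).
\]
It fixes $v_1\cdots v_n$. We put $l(b)=\sum_k l(b(v_k))$, so that $l(b)\ge n$.

Let $D$ be a closed round disk with $n$ punctures on its horizontal diameter, numbered from left to right. We take its top point $*$ as base point. Let $R_k$ be the vertical segment from the $k$-th puncture down to $\partial D$. A loop at $*$ transverse to these segments \emph{spells} a word: we write $v_k$ when it crosses $R_k$ from left to right, and $v_k^{-1}$ when it crosses from right to left. This identifies $\pi_1(D,*)$ with $F$. We need two standard facts \cite{Artin25,Artin47}, \cite[\S\S1.5--1.6]{KT}.
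\begin{enumerate}
\item[(A1)] The action of $B_n$ on $F$ is faithful.
\item[(A2)] The action of each braid on $F$ is induced by a diffeomorphism of $D$ fixing $\partial D$ pointwise. (For $\sigma_i$ one takes a half twist.)
\end{enumerate}

For a group $G$, view $g\in G^n$ as the homomorphism $F\to G$, $v_k\mapsto g_k$. The \emph{Hurwitz action} is $b\cdot g=g\circ b^{-1}$. Thus $\sigma_i$ and $\sigma_i^{-1}$ replace the entries $(g_i,g_{i+1})$ by
\[
(g_{i+1},\,g_{i+1}^{-1}g_ig_{i+1})\qquad\text{and}\qquad(g_ig_{i+1}g_i^{-1},\,g_i)
\]
respectively. These moves preserve the product of the entries and permute their conjugacy classes.

\subsection{The Birman-Ko-Lee generators}
The well-known formulas for the action of $a_{ij}$ and $a_{ij}^{-1}$ can be given a common shape.

\begin{lemma}\label{lem:formula}
Let $i<j$ and $\epsilon=\pm1$. Put $c=v_iv_j^{-1}$ if $\epsilon=1$, and $c=v_j^{-1}v_i$ if $\epsilon=-1$. Then $a_{ij}^\epsilon$ acts by
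\[
v_i\mapsto v_ic^{-1},\qquad v_k\mapsto cv_kc^{-1}\quad(i<k<j),\qquad v_j\mapsto cv_j,
\]
and it fixes the other generators.
\end{lemma}
\begin{proof}
The braid $\rho=\sigma_i\cdots\sigma_{j-2}$ sends $v_{j-1}$ to $v_i$, sends $v_{k-1}$ to $v_iv_kv_i^{-1}$ for $i<k<j$, and fixes the other generators. So $a_{ij}^\epsilon=\rho\sigma_{j-1}^\epsilon\rho^{-1}$ acts on the pair $(v_i,v_j)$ as $\sigma_{j-1}^\epsilon$ acts on $(v_{j-1},v_j)$, which gives the two outer formulas. It also fixes $v_k$ for $k<i$ or $k>j$, and $v_iv_kv_i^{-1}$ for $i<k<j$. The latter gives the middle formula.
\end{proof}

If $g\in G^n$ satisfies $g_i=g_j$, then $g$ sends $c$ to $1$. Hence $a_{ij}$ fixes $g$.

\subsection{Main result}
Let $F_m$ be the free group on $\mathcal S=\{x_1,\ldots,x_m\}$, and write $C(x)$ for the conjugacy class of $x\in F_m$. For $u\in\mathcal S^n$, let $Q^u$ be the partition of $\{1,\ldots,n\}$ into the nonempty fibers of $k\mapsto u_k$.

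\begin{theorem}[{Nordskova--Van den Bergh \cite[Theorem 2.6]{NV}}]\label{th:main}
Let $u\in\mathcal S^n\subset F_m^n$.
\begin{enumerate}
\item\label{it:orbit} The Hurwitz orbit of $u$ is
\begin{equation}\label{eq:orbit}
\Bigl\{t\in\bigcup_{\tau\in S_n}C(u_{\tau(1)})\times\cdots\times C(u_{\tau(n)})\ \Big|\ t_1\cdots t_n=u_1\cdots u_n\Bigr\}.
\end{equation}
\item\label{it:stab} The stabilizer of $u$ in $B_n$ is $B_{Q^u}$.
\end{enumerate}
\end{theorem}
The two parts are proved independently, in \S\ref{sec:transitivity} and \S\ref{sec:proof}.

\section{Transitivity}\label{sec:transitivity}
As observed in \cite[\S3]{NV}, Artin's argument for distinct $u_k$ also allows repetitions. We arrange it as in \cite[\S3]{BD}.

\begin{proof}[Proof of Theorem \ref{th:main}\eqref{it:orbit}]
The set \eqref{eq:orbit} contains $u$ and is stable under $B_n$. Let $t$ be an element of it which minimizes $\sum_k l(t_k)$ within its own orbit. It suffices to show that $t=u$.

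Write $t_k=A_ky_kA_k^{-1}$ as a reduced word with $y_k\in\mathcal S$, and let $W_k$ be the reduced word for $A_k^{-1}A_{k+1}$. Then
\begin{equation}\label{eq:product}
u_1\cdots u_n=A_1\,y_1\,W_1\,y_2\cdots W_{n-1}\,y_n\,A_n^{-1}.
\end{equation}
Two of the $y_k$ cannot cancel each other. So if the right hand side is not reduced, one of the following holds for some $k$.
\begin{itemize}
\item $W_k$ begins with $y_k^{-1}$. As $A_k^{-1}$ does not begin with this letter, it cancels completely in $A_k^{-1}A_{k+1}$. So $A_{k+1}=A_ky_k^{-1}Z$ as a reduced word, and $t_kA_{k+1}=A_kZ$ is shorter than $A_{k+1}$. Hence $l(t_kt_{k+1}t_k^{-1})<l(t_{k+1})$, and $\sigma_k^{-1}$ shortens $t$.
\item $W_k$ ends with $y_{k+1}^{-1}$. In the same way $A_k=A_{k+1}y_{k+1}Z$ as a reduced word, and $t_{k+1}^{-1}A_k=A_{k+1}Z$ is shorter than $A_k$. Hence $\sigma_k$ shortens $t$.
\end{itemize}
Both contradict minimality. The two sides of \eqref{eq:product} are therefore the same word of length $n$. Thus $A_1$ and all $W_k$ are empty and $y_k=u_k$, that is, $t=u$.
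\end{proof}

\section{Turns}
We order the set $V$ consisting of $1$ and the letters of $F$ by
\[
1<v_1<v_1^{-1}<v_2<v_2^{-1}<\cdots<v_n<v_n^{-1}.
\]

\begin{definition}
Given a word $z_1\cdots z_r$ in the letters of $F$, put $z_0=z_{r+1}=1$. For $0\le s\le r$, the \emph{turn} at the gap between $z_s$ and $z_{s+1}$ is the unordered pair $\{z_s^{-1},z_{s+1}\}$ of elements of $V$. The \emph{turns of a braid} $b$ are the turns of the reduced words $b(v_1),\ldots,b(v_n)$.
\end{definition}

The turns are the edges of a Whitehead graph, with an extra vertex for the ends of the words. The following form of its planarity is all the topology we need. The proof is the usual removal of bigons (compare \cite[\S1.2]{FM}).

\begin{lemma}\label{lem:noncrossing}
The turns of a braid $b$ do not cross: there are no $p<q<p'<q'$ in $V$ such that $\{p,p'\}$ and $\{q,q'\}$ are both turns of $b$.
\end{lemma}
\begin{proof}
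Cut $D$ along $R_1,\ldots,R_n$. We get a disk $D'$ on whose boundary we meet, in cyclic order, the point $*$, the left and right sides of $R_1$, the left and right sides of $R_2$, and so on. Label these by $1,v_1,v_1^{-1},v_2,v_2^{-1},\ldots$ respectively. A loop spelling $z_1\cdots z_r$ is cut into $r+1$ arcs, which run from $z_s^{-1}$ to $z_{s+1}$ for $s=0,\ldots,r$.

The elements $v_1,\ldots,v_n$ are represented by simple loops which meet each other and $\partial D$ only at $*$. By (A2), so are $b(v_1),\ldots,b(v_n)$. Choose such loops for the $b(v_k)$, transverse to $R_1\cup\cdots\cup R_n$ and with as few crossings as possible. Their arcs in $D'$ are disjoint away from $*$.

These loops spell reduced words. Otherwise some arc has both ends on the same side of some $R_k$, and together with a segment of that side it bounds a bigon in $D'$. The bigon contains neither $*$ nor a puncture, and any other arc meeting it bounds a smaller such bigon. Pushing the arc of an innermost bigon across $R_k$ is an isotopy of the system of loops which removes two crossings, contrary to our choice.

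Thus every turn of $b$ is realized by an arc. Two crossing turns would give two disjoint arcs in $D'$ whose end points alternate on the boundary, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{th:main}\eqref{it:stab}}\label{sec:proof}
\subsection{The effect of a Birman-Ko-Lee generator on length}

\begin{proposition}\label{prop:shorten}
Let $i<j$ and $\epsilon=\pm1$. If $\{v_i^\epsilon,v_j^\epsilon\}$ is a turn of $b\in B_n$, then $l(a_{ij}^\epsilon b)\le l(b)-2$.
\end{proposition}
\begin{proof}
Let $J=\{z\in V\mid v_i^{-1}\le z\le v_j\}$, and write the given turn as $\{e,f\}$ with
\[
(e,f)=\begin{cases}(v_j,\,v_i)&\text{if $\epsilon=1$},\\ (v_i^{-1},\,v_j^{-1})&\text{if $\epsilon=-1$}.\end{cases}
\]
In both cases $J$ consists of $e$ and the elements strictly between $e$ and $f$. Since no turn of $b$ crosses $\{e,f\}$ by Lemma \ref{lem:noncrossing}, every turn $\{p,q\}$ of $b$ satisfies
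\begin{equation}\label{eq:key}
p\in J,\ q\notin J\quad\Longrightarrow\quad p=e\ \text{ or }\ q=f.
\end{equation}

In both cases the element $c$ of Lemma \ref{lem:formula} equals $fe^{-1}$. If $\chi:V\to\{0,1\}$ is the characteristic function of $J$, that lemma says that
\[
a_{ij}^\epsilon(z)=c^{\chi(z)}\,z\,c^{-\chi(z^{-1})}\qquad\text{for every letter $z$}.
\]
As $\chi(1)=0$, we obtain a word for $a_{ij}^\epsilon b(v_k)$ from the reduced word $b(v_k)=z_1\cdots z_r$ by inserting $c^{\chi(z_{s+1})-\chi(z_s^{-1})}$ between $z_s$ and $z_{s+1}$, for $s=0,\ldots,r$. Nothing is inserted unless the turn at that gap is $\{p,q\}$ with $p\in J$ and $q\notin J$. In that case two letters are inserted:
\[
p^{-1}q\ \longmapsto\ p^{-1}\,(ef^{-1})\,q\qquad\text{or}\qquad q^{-1}p\ \longmapsto\ q^{-1}\,(fe^{-1})\,p.
\]
By \eqref{eq:key}, at least one of the two new letters cancels against the old letter next to it. If the turn is $\{e,f\}$, then both do.

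All these cancellations can be made at once, because no old letter takes part in two of them. Indeed, an old letter $z$ is cancelled from the left only if $z\in\{e,f\}$, and from the right only if $z^{-1}\in\{e,f\}$. These conditions exclude each other, since $e$ and $f$ have the same exponent.

So each insertion adds two letters and removes at least two. An insertion at the turn $\{e,f\}$, of which there is at least one, removes four. Summing over the $n$ words gives the claim.
\end{proof}

\subsection{The proof}\label{ssec:proof}
Let $\pi:F\to F_m$ be given by $\pi(v_k)=u_k$. The stabilizer of $u$ consists of the braids $b$ with $\pi\circ b=\pi$. It contains $B_{Q^u}$ by Lemma \ref{lem:formula}. Conversely, assume $\pi\circ b=\pi$. We show that $b\in B_{Q^u}$ by induction on $l(b)$.

If $l(b)=n$, then each $b(v_k)$ is a letter. From $b(v_1)\cdots b(v_n)=v_1\cdots v_n$ we get $b(v_k)=v_k$ for all $k$, so $b=1$ by (A1).

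If $l(b)>n$, then some reduced word $b(v_k)=z_1\cdots z_r$ has $r>1$. The word $\pi(z_1)\cdots\pi(z_r)$ represents the single letter $u_k$, so it is not reduced. Hence for some $1\le s<r$ the distinct letters $z_s^{-1}$ and $z_{s+1}$ have the same image under $\pi$. They form a turn $\{v_i^\epsilon,v_j^\epsilon\}$ with $i<j$ and $u_i=u_j$. Then $a_{ij}\in B_{Q^u}$, so $a_{ij}^\epsilon b$ also fixes $u$. By Proposition \ref{prop:shorten} and induction, $a_{ij}^\epsilon b$ lies in $B_{Q^u}$, and therefore so does $b$.\qed

\section{A bound for the algorithm}
Start with $b\in B_{Q^u}$. As long as the current braid has a turn $\{v_i^\epsilon,v_j^\epsilon\}$ with $i<j$ and $u_i=u_j$, multiply it on the left by $a_{ij}^\epsilon$. This is the algorithm of \cite[\S7.2]{NV}, applied to $b^{-1}$. By \S\ref{sec:proof} it reaches the identity after at most $(l(b)-n)/2$ steps, whichever turns are chosen. It thus writes $b$ as a product of at most that many generators of $B_{Q^u}$ and their inverses.

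\begin{example}
We follow the length through \cite[Example 7.1]{NV}. Take $u=(x_1,x_2,x_1,x_2)$ and $b=a_{13}a_{24}^{-1}$. Then
\begin{align*}
b(v_1)&=v_1v_3v_1^{-1},&
b(v_3)&=v_4^{-1}v_1v_3^{-1}v_2v_3v_1v_3^{-1}v_2^{-1}v_3v_1^{-1}v_4,\\
b(v_2)&=v_4,&
b(v_4)&=v_4^{-1}v_1v_3^{-1}v_2v_3v_1^{-1}v_4,
\end{align*}
so $l(b)=22$. The turn $\{v_1^{-1},v_3^{-1}\}$ occurs six times. Applying $a_{13}^{-1}$ changes the first word into $v_1v_3(v_3^{-1}v_1)v_1^{-1}=v_1$, and the whole tuple into
\[
(v_1,\ v_4,\ v_4^{-1}v_2v_3v_2^{-1}v_4,\ v_4^{-1}v_2v_4),
\]
of length $22-2\cdot6=10$. Now the turn $\{v_2,v_4\}$ occurs three times, and $a_{24}$ leads to $(v_1,v_2,v_3,v_4)$, of length $10-2\cdot3=4$.
\end{example}

\end{document}
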